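\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fn}{\mathfrak n}

\title[Manin's conjecture for quartic del Pezzo fibrations]{An elementary proof of Manin's conjecture\\ for certain quartic del Pezzo fibrations}
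\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tanimoto proved a truncated form of Manin's conjecture, over large finite fields, for fibrations whose generic fiber is a non-split quadric surface blown up at a point of degree $4$. We give a short proof of his theorem, in which the minimal model program and the homological sieve are replaced by the Riemann--Roch theorem for bundles of rank $2$ on a curve. The proof works over every finite field of odd characteristic, and it also gives the conjecture without truncation. The key step is to use one of the two contractions of the surface to bound the error term that arises from the other.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Manin's conjecture (\cite{FMT, BM, Peyre}) describes how the number of rational points of bounded height on a Fano variety grows. Over the function field of a curve, it is a statement about the number of sections of a fibration. In \cite{Tan}, Tanimoto established a version of it for a class of quartic del Pezzo surfaces of Picard rank $2$ without conic bundles. His theorem counts the sections whose classes lie in a truncated nef cone, and it requires the ground field to be large in terms of the truncation. The proof uses the minimal model program for threefolds, the Abel--Jacobi map on spaces of sections, bounds for Betti numbers, and an extension of the homological sieve of \cite{DLTT}.

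In this paper we prove the theorem by counting lattice points on the generic fiber. The argument needs neither the truncation nor the assumption on the size of the field, and it uses no result of \cite{Tan} or \cite{DLTT}.

\subsection{The main results}
\label{subsec:results}

Let $q$ be an odd prime power, and let $K$ be the function field of a smooth projective geometrically integral curve $B$ over $\Fq$. We fix a smooth quadric surface $Q\subset \PP^3_K$ and a closed point $Z\in Q$ of degree $4$. We assume that, over $\overline{\mathbb F}_q(B)$, the quadric has Picard rank $1$ and $Z$ is integral. We also assume that the blow-up $\phi: X\to Q$ of $Z$ is a del Pezzo surface.

\begin{defi}
A \emph{good model} of $X$ is a flat projective morphism $\pi:\cX\to B$ with generic fiber $X$ such that $\cX$ is smooth over $\Fq$ and all geometric fibers of $\pi$ are integral.
\end{defi}

The smooth wonderful models of \cite{Tan} are the good models for which, in addition, $-K_{\cX/B}$ is relatively big and nef and the fibers have canonical singularities. We will not need these two conditions.

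Fix a good model, and let $F$ be the class of a geometric fiber. The surface $X$ contains exactly two integral curves of negative self-intersection, namely the exceptional curve $E$ of $\phi$ and a second curve $E'$ (Lemma~\ref{lemm:second}). Let $\cE,\cE'\subset\cX$ be their closures. For $\alpha\in N_1(\cX)$ we put
\[
h(\alpha)=-K_{\cX/B}.\alpha,\qquad k(\alpha)=\cE.\alpha,\qquad k'(\alpha)=\cE'.\alpha .
\]
We identify a point $x\in X(K)$ with the corresponding section of $\pi$, and write $h(x)$, $k(x)$, $k'(x)$ for the values on its class. The space of sections of class $\alpha$ is denoted by $\Sec(\cX/B,\alpha)$.

We recall the counting function of \cite{Tan}. Regard $N_1(X)$ as the subspace $F.\alpha=0$ of $N_1(\cX)$. Let $r(\pi)$ be the least positive value of $h$ on $N_1(X)\cap N_1(\cX)_\ZZ$, and let $m(\pi)$ be the least height of a section with nef class. Given $\epsilon>0$ and a continuous, homogeneous, piecewise linear function $\ell:\Nef_1(\cX)\to\mathbb R$, set
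\[
\Nef_1(X)_\epsilon=\{\beta\in\Nef_1(X) \mid \ell(\beta)\geq\epsilon h(\beta)\}
\]
and, for an integer $T$,
\[
\mathsf N(\ell,\epsilon,T)=\sum_{\substack{\alpha\in\Nef_1(\cX)_\ZZ,\ F.\alpha=1,\ \ell(\alpha)\geq\epsilon h(\alpha)\\ h(\alpha)\leq m(\pi)+r(\pi)T}}\#\Sec(\cX/B,\alpha)(\Fq).
\]
Let $\tau=\tau_{-K_{\cX/B}}(\cX)$ be the Tamagawa number, and let $\alpha(X,\mathsf C)$ be the alpha constant of a cone $\mathsf C\subset \Nef_1(X)$. Both are recalled in Section~\ref{subsec:zeta}.

\begin{theo}
\label{theo:main}
Let $q$ be odd and let $\pi:\cX\to B$ be a good model of $X$. Then $\tau>0$, $r(\pi)=1$ and $\alpha(X,\Nef_1(X))=1$, and the following hold as $T\to\infty$ through the integers.
\begin{enumerate}
\item Suppose that $\ell-\epsilon h$ is positive somewhere on $\Nef_1(X)$ and vanishes on only finitely many rays of this cone. Then
\[
\mathsf N(\ell,\epsilon,T)\sim(1-q^{-1})^{-1}\alpha(X,\Nef_1(X)_\epsilon)\,\tau\, q^{m(\pi)+r(\pi)T}\,(r(\pi)T).
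\]
\item We have
\[
\#\{x\in X(K)\mid h(x)\leq T\}\sim(1-q^{-1})^{-1}\,\tau\, q^{T}\,T .
\]
\end{enumerate}
\end{theo}

\begin{rema}
The main theorem of \cite{Tan} (Theorem 1.2 there) asserts the formula in (1) for one function $\ell$ and small $\epsilon$. It assumes that the model is smooth and wonderful, that the characteristic exceeds $5$, and that $q^\epsilon$ exceeds a constant.

If $\ell$ is positive somewhere on $\Nef_1(X)$, then the hypothesis of (1) holds for all small $\epsilon$, because $\ell$ has finitely many linear pieces. So (1) applies to the function used in \cite{Tan}. It also applies, for every $0<\epsilon<1/2$, to
\[
\ell=\min\{|k|,\ |h-k|,\ |2h-k|\}.
\]
This function is non-negative, is given by the same formula for all $\cX$, and is positive on a dense open subcone of $\Nef_1(X)$, as required in \cite{Tan}. Thus (1) contains Tanimoto's theorem.
\end{rema}

Theorem~\ref{theo:main} follows from an upper bound for the number of sections in each class, together with an asymptotic formula for most classes.

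\begin{theo}
\label{theo:classes}
Let $\alpha\in N_1(\cX)_\ZZ$ satisfy $F.\alpha=1$ and $k(\alpha),k'(\alpha)\geq0$. Then $\#\Sec(\cX/B,\alpha)(\Fq)=O(q^{h(\alpha)})$, and for every $\delta>0$ we have
\[
\frac{\#\Sec(\cX/B,\alpha)(\Fq)}{q^{h(\alpha)}}=\tau+O\left(q^{-\min\{k(\alpha),k'(\alpha)\}/3}+q^{-|k(\alpha)-k'(\alpha)|/4+\delta h(\alpha)}\right).
\]
The implied constants depend on $q$, $\cX$ and $\delta$, but not on $\alpha$.
\end{theo}

The corresponding estimate in \cite[Section 7.3]{Tan} has a factor $\mathsf C^{h(\alpha)}$ in place of $q^{\delta h(\alpha)}$, where $\mathsf C$ is a constant coming from cohomological bounds. This factor is the reason why $q^\epsilon$ has to be large there.

\subsection{The method of proof}

The proof has three steps:
\begin{enumerate}
\item a reduction to counting points of $\PP^1$ in residue classes;
\item an upper bound of the correct order for every class; and
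\item an estimate for the first minima of the residue classes on average.
\end{enumerate}
In the following outline we ignore bounded terms in exponents.

\subsubsection*{Residue classes}
We have $X(K)=\PP^1(\Fq(C))$ for a double cover $C\to B$. A point of degree $d$ meeting $\cE$ with multiplicity $k$ has height $h=2d-k$. Meeting $\cE$ is a congruence condition, so the number of such points is a weighted sum of counts in certain residue classes, which we call boxes. There are $O(q^n)$ boxes whose modulus has degree $2n$ on $C$. At the finitely many bad places the model enters only through locally constant functions, so we never have to modify it.

\subsubsection*{The upper bound}
Such a box contains $O(1+q^{2d-2n})$ points of degree $d$. Taking $n=k$ gives the bound $O(q^h)$ for each class with $k\leq h$. Since $k+k'=2h$, contracting $E'$ instead of $E$ gives the same bound for all remaining classes.

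\subsubsection*{First minima}
By Riemann--Roch, the count in a box has an error term of size about $q^{d-\lambda}$, where $\lambda$ is the first minimum of a bundle of rank $2$. A box with small $\lambda$ produces a rational point of $X$ of small height, typically in the half $k>h$ of the nef cone. This point determines the box up to a divisor function. The upper bound therefore shows that such boxes are rare, and the total error is $O(q^{(1+\delta)d})$. This is smaller than the main term $q^{2d-k}$ except near the wall $k=h$, and there the upper bound suffices.

\subsection{Related work}

\subsubsection*{Del Pezzo surfaces over number fields}
For quartic del Pezzo surfaces with a conic bundle, de la Bret\`eche and Browning \cite{BB} proved Manin's conjecture in one example, and Browning and Sofos \cite{BS} obtained bounds of the expected order. In degree $5$, families of lattices are used by Bernert and Derenthal \cite{BD} and by Heath-Brown and Loughran \cite{HBL}. As in \cite{HBL}, we cut the cone in two and discard a neighborhood of the wall.

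\subsubsection*{Del Pezzo surfaces over function fields}
The homological sieve was introduced in \cite{DLTT} for split quartic del Pezzo surfaces. The work closest to ours in method is that of Bernert, Faisant and Glas \cite{BFG}. They treat split quintic del Pezzo surfaces for all $q$ by counting sections of vector bundles and showing that these bundles are balanced on average. Proposition~\ref{prop:minima} is a statement of the same kind. The new point here is its deduction from the upper bound supplied by the second contraction.

\subsubsection*{Sections of del Pezzo fibrations}
The description of sections of quadric fibrations by Weil restriction is due to Hassett and Tschinkel \cite{HT}. From \cite{Tan} we take the use of both contractions, the idea of sorting sections by their intersection with $\cE$, the resulting bundles on $C$, and the generating series in $k$ for the main term. That paper also contains results on the geometry and cohomology of spaces of sections, which we do not reprove.

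\section{Preliminaries}

\noindent
{\bf Notation:}
The symbols $N_1$, $N_1(\,\cdot\,)_\ZZ$ and $\Nef_1$ denote the space of real $1$-cycles modulo numerical equivalence, the lattice generated by curves, and the dual of the effective cone of divisors. We write $\Nef_1(\cX)_\ZZ=\Nef_1(\cX)\cap N_1(\cX)_\ZZ$. The letter $\delta$ denotes an arbitrarily small positive number. Implied constants may depend on $\delta$, $q$, $\cX$ and the auxiliary choices made once and for all below.

Let $Y$ be a smooth projective geometrically integral curve of genus $g_Y$ over $\Fq$. For a closed point $y$ we put $q_y=q^{\deg y}$, and we normalize $|\cdot|_y$ so that a uniformizer has absolute value $q_y^{-1}$. For a divisor $D$, let $D_+$ be its positive part and $\omega(D)$ the number of points in its support. We use the following standard facts (see \cite[Chapter 5]{Sti}). The curve $Y$ has $J_Y=\#\Pic^0(Y)$ line bundles of each degree and $O(q^n)$ effective divisors of degree $n$. Its zeta function $\zeta_Y(t)=\prod_y(1-t^{\deg y})^{-1}$ is a polynomial divided by $(1-t)(1-qt)$, and
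\[
\rho_Y:=\lim_{t\to1}(1-t)\zeta_Y(t/q)=\frac{J_Yq^{1-g_Y}}{q-1}.
\]
We also use the divisor bound: for fixed $c\geq1$ and any effective $D=\sum n_yy$,
\begin{equation}
\label{eq:divisor}
\sum_{0\leq D'\leq D}c^{\omega(D')}=\prod_y(1+cn_y)\ll q^{\delta\deg D}.
\end{equation}
Indeed, $\sup_{n\geq 0}(1+cn)q_y^{-\delta n}$ is finite for all $y$ and equals $1$ for almost all $y$.

\subsection{Bundles of rank $2$}

In the rest of this section, $C$ is a curve as above, of genus $g$ and with function field $L$. For a vector bundle $V$ of rank $2$ on $C$, we define the \emph{first minimum}
\[
\lambda(V)=\min\{\deg A\mid A\in\Pic(C),\ H^0(V\otimes A)\neq0\}.
\]
Thus $-\lambda(V)$ is the largest degree of an invertible subsheaf of $V$. We have $\lambda(V\otimes A)=\lambda(V)-\deg A$, and $\lambda(W)\geq\lambda(V)$ if $W\subset V$.

\begin{lemm}
\label{lemm:RR}
We have $2\lambda(V)\leq 2g-\deg V$ and
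\[
q^{h^0(V)}-1=q^{\deg V+2-2g}+O(q^{-\lambda(V)}),
\]
with an implied constant independent of $V$.
\end{lemm}

\begin{proof}
Write $\lambda=\lambda(V)$ and $\chi=\deg V+2-2g$. A twist of $V$ by a line bundle of degree $\lambda-1$ has no sections, so $\chi\leq2-2\lambda$ by Riemann--Roch. This is the first claim. It also gives the second when $\lambda>0$, since then $h^0(V)=0$.

Suppose that $\lambda\leq0$. If $h^1(V)=0$, the error is $-1$. Otherwise Serre duality gives a non-zero map from $V$ to the canonical bundle. Its kernel is invertible of degree at most $-\lambda$, so $\chi\leq h^0(V)\leq(1-\lambda)+g$. Hence both $q^{h^0(V)}$ and $q^\chi$ are $O(q^{-\lambda})$.
\end{proof}

\subsection{Points of $\PP^1$ in a residue class}

We view $x\in\PP^1(L)$ as a morphism $C\to\PP^1$, and write $\deg x=\deg x^*\cO(1)$. Let $D\geq 0$ be a divisor on $C$ and let $\theta=(\theta_0:\theta_1)\in\PP^1(\cO_D)$. Put
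\[
N(\theta,d)=\#\{x\in\PP^1(L)\mid \deg x=d,\ x|_D=\theta\}
\]
and
\[
V_\theta=\ker\left(\cO_C^{2}\to\cO_D,\ (s_0,s_1)\mapsto\theta_1s_0-\theta_0s_1\right),\qquad \lambda(\theta)=\lambda(V_\theta).
\]
The bundle $V_\theta\subset \cO_C^2$ has degree $-\deg D$, so
\begin{equation}
\label{eq:range}
0\leq\lambda(\theta)\leq g+\tfrac12\deg D.
\end{equation}
Note also that $\#\PP^1(\cO_D)=q^{\deg D}\prod_{u\in D}(1+q_u^{-1})$.

Part (1) of the next proposition is the analogue of Heath-Brown's bound for primitive vectors in a plane lattice \cite{HB}. The exact sequence in its proof also appears in \cite[Section 5.1]{Tan}. Part (2) is the classical count of points on $\PP^1$ (see \cite[Section 2.5]{Serre}), made uniform in $\theta$.

\begin{prop}
\label{prop:residue}
Let $c_C=\rho_Cq^{1-g}/\zeta_C(q^{-2})$. Uniformly in $D$, $\theta$ and $d\geq0$, we have
\begin{enumerate}
\item $N(\theta,d)\ll 1+q^{2d-\deg D}$; and
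\item $N(\theta,d)=\dfrac{c_C\,q^{2d}}{\#\PP^1(\cO_D)}+O\left(2^{\omega(D)}(d+1)q^{d-\lambda(\theta)}\right)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $V=V_\theta$. For a line bundle $A$ of degree $d$, let $N_A$ be the number of $s\in H^0(V\otimes A)$ which vanish nowhere as sections of $A\oplus A$. Then $(q-1)N(\theta,d)=\sum_AN_A$, where the sum has $J_C$ terms.

If $N_A\neq0$, then $V\otimes A$ has a nowhere vanishing section, which gives an exact sequence
\[
0\to\cO_C\to V\otimes A\to A^{\otimes2}(-D)\to0.
\]
Hence $h^0(V\otimes A)\leq1+\max\{0,2d-\deg D+1\}$, and (1) follows.

For a reduced effective divisor $G$, put $V_G=V\cap\cO_C(-G)^{2}$. By M\"obius inversion,
\[
N_A=\sum_G\mu(G)\left(q^{h^0(V_G\otimes A)}-1\right).
\]
Write $G=G_1+G_2$, where $G_1\leq D$ and $G_2$ is disjoint from $D$. Let $u$ be a point of multiplicity $r\geq1$ in $D$, with uniformizer $\varpi$. In a suitable basis of $\cO_u^2$ we have $V_u=\cO_u\oplus\varpi^r\cO_u$, so $V_u\cap\varpi\cO_u^2$ has colength $1$ in $V_u$. Therefore
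\[
\deg V_G=-\deg D-\deg G_1-2\deg G_2,\qquad V_G\subset V(-G_2).
\]
The terms with $\deg G_2>d$ vanish. For the others, Lemma~\ref{lemm:RR} gives
\[
q^{h^0(V_G\otimes A)}-1=q^{2d+2-2g-\deg D-\deg G_1-2\deg G_2}+O\left(q^{d-\lambda(\theta)-\deg G_2}\right).
\]
These errors add up to $O(2^{\omega(D)}(d+1)q^{d-\lambda(\theta)})$. Extending the sum of the main terms to all $G_2$ costs $O(2^{\omega(D)}q^{d-\deg D})$, which is acceptable by \eqref{eq:range}. The extended sum is
\[
q^{2d+2-2g-\deg D}\prod_{u\in D}(1-q_u^{-1})\prod_{u\notin D}(1-q_u^{-2})=\frac{q^{2d+2-2g}}{\zeta_C(q^{-2})\,\#\PP^1(\cO_D)} .
\]
Multiplying by $J_C/(q-1)$ gives (2).
\end{proof}

\section{Quartic del Pezzo fibrations}

From now on we work in the setting of Section~\ref{subsec:results}, with a fixed good model.

\subsection{The two contractions}

Let $H$ be the pullback to $X$ of a hyperplane section of $Q$, so that $-K_X\sim 2H-E$. The following lemma also appears in \cite[Section 3.2]{Tan}. We give a direct proof.

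\begin{lemm}
\label{lemm:second}
There is an integral curve $E'\sim 4H-3E$ on $X$ which is the exceptional curve of a blow-up $\phi':X\to Q'$ satisfying the same assumptions as $\phi$. The curves $E$ and $E'$ span the effective cone of $X$.
\end{lemm}

\begin{proof}
As $q$ is odd, $Z$ is separable over $K$. Over a separable closure write $E=E_1+\dots+E_4$, and put $E_i'=H-E+E_i$. This class is effective because any three points lie on a plane. We have
\[
-K_X.E_i'=1,\qquad (E_i')^2=-1,\qquad E_i'.E_j'=0\quad(i\neq j).
\]
Since $-K_X$ is ample, the $E_i'$ are disjoint $(-1)$-curves, and the Galois group permutes them as it permutes the $E_i$. Their sum $E'$ can thus be contracted over $K$ to a point $Z'\cong Z$ on a del Pezzo surface $Q'$ of degree $8$.

The class $H'=3H-2E$ is orthogonal to each $E_i'$, so it comes from $Q'$, and $2H'\sim-K_X+E'\sim-\phi'^*K_{Q'}$. Hence $Q'$ is a form of $\PP^1\times\PP^1$, and $H'$ embeds it as a quadric. Over $\overline{\mathbb F}_q(B)$ the surface $X$ has Picard rank $2$, so $Q'$ has Picard rank $1$. Finally, an integral curve of negative self-intersection spans an extremal ray of the effective cone, and this cone is $2$-dimensional.
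\end{proof}

In particular, whatever we prove for $\phi$ also holds for $\phi'$, with $k$ and $k'$ exchanged.

\begin{lemm}
\label{lemm:point}
The quadric $Q$ has a $K$-point.
\end{lemm}

\begin{proof}
Let $v$ be a closed point of $B$. The fiber $\cX_v$ is geometrically integral. By the Lang--Weil estimate \cite{LW}, it has a smooth point over every extension of the residue field of sufficiently large degree. By Hensel's lemma, $X$ and hence $Q$ have a point over an extension of $K_v$ of odd degree. A quadratic form which becomes isotropic over an extension of odd degree is isotropic (Springer's theorem, \cite[VII.2.7]{Lam}), so $Q(K_v)\neq\emptyset$. A form which is isotropic over every $K_v$ is isotropic over $K$ (the Hasse--Minkowski theorem, \cite[VI.3.1]{Lam}).
\end{proof}

We may therefore write $Q$ as $y_0y_3=y_1^2-\Delta y_2^2$ with $\Delta\in K^\times$. By the assumption on the Picard rank, $\Delta$ is not a square in $\overline{\mathbb F}_q(B)$. So $L=K(\sqrt\Delta)$ is the function field of a geometrically integral smooth double cover $p:C\to B$. Likewise the residue field of $Z$ is the function field of a geometrically integral smooth cover $\cZ\to B$ of degree $4$. With a bar denoting conjugation over $K$, the formulas
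\[
y_0=x_0\bar x_0,\qquad y_1+y_2\sqrt\Delta=x_1\bar x_0,\qquad y_3=x_1\bar x_1
\]
define an isomorphism $\Res_{L/K}\PP^1\cong Q$, which over $L$ is the Segre embedding. Neither $E$ nor $E'$ has a $K$-point. Hence
\[
X(K)=Q(K)=\PP^1(L),
\]
and $x^*\cE$, $x^*\cE'$ are effective divisors on $B$ for every $x\in X(K)$.

We take $H=\phi^*\{y_0=0\}$, let $\cH$ be its closure in $\cX$, and put $d(\alpha)=\cH.\alpha$. The curve $\{y_0=0\}$ is integral and its complement in $Q$ is an affine plane, so $H$ and $E$ form a basis of $\Pic(X)$. As the fibers of $\pi$ are integral, every vertical divisor on $\cX$ comes from $B$. Thus $F,\cH,\cE$ span the numerical divisor classes on $\cX$.

The form $\xi=\mathrm dy_1\wedge \mathrm dy_2$ on the chart $y_0=1$ has divisor $-2H+E$ on $X$. As a rational section of $\cO(K_{\cX/B})$, it therefore has divisor
\begin{equation}
\label{eq:xi}
\operatorname{div}\xi=-2\cH+\cE-\pi^*\mathfrak b
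\end{equation}
for some divisor $\mathfrak b$ on $B$. Put $b=\deg\mathfrak b$. By \eqref{eq:xi} and Lemma~\ref{lemm:second}, there is an integer $b'$ such that, on classes with $F.\alpha=1$,
\begin{equation}
\label{eq:relations}
h=2d-k+b,\qquad k'=4d-3k+b',\qquad k+k'=2h+b'-2b.
\end{equation}
Since $k(x),k'(x)\geq0$ for $x\in X(K)$, we obtain
\begin{equation}
\label{eq:kbound}
0\leq k(x)\leq\tfrac43d(x)+O(1),\qquad k(x)\leq 2h(x)+O(1).
\end{equation}
In particular $h$ is bounded below on $X(K)$.

\subsection{Local heights}

Let $v$ be a closed point of $B$, with completed local ring $\cO_v$ and uniformizer $\varpi_v$. Put $R_v=\prod_{u|v}\cO_u$, where $u$ runs over the points of $C$ above $v$. Then $Q(K_v)=\PP^1(R_v)$. A \emph{ball of level $n\geq0$} is a fiber of the map $\PP^1(R_v)\to\PP^1(R_v/\varpi_v^n)$, and $\mathsf B(z,n)$ is the ball of level $n$ containing $z$. Let $\nu_v$ be the probability measure on $Q(K_v)$ for which balls of equal level have equal mass. For $n\geq1$,
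\begin{equation}
\label{eq:ball}
\nu_v(\mathsf B(z,n))=q_v^{-2n}\prod_{u|v}(1+q_u^{-1})^{-1}.
\end{equation}
We identify $Q_v^\circ=Q(K_v)\setminus Z(K_v)$ with $X(K_v)\setminus E(K_v)$.

Let $\mathcal D$ be a divisor on $\cX$ and let $x\in X(K_v)=\cX(\cO_v)$ lie outside its generic fiber. We put $(\mathcal D.x)_v=-\log_q|f(x)|_v$, where $f$ is an equation of $\mathcal D$ at the reduction of $x$. Writing $\phi(x)=(x_0:x_1)$, we define
\[
e_v(x)=(\cE.x)_v,\qquad a_v(x)=(\cH.x)_v+\log_q\prod_{u|v}\frac{|x_0|_u}{\max\{|x_0|_u,|x_1|_u\}} .
\]
We have $\prod_{u|v}|x_0|_u=|x_0\bar x_0|_v$. So, locally on $X(K_v)$, the product in this formula is a constant times $|f(x)|_v$ for a local equation $f$ of $H$. Hence $a_v$ extends to a locally constant function $X(K_v)\to\ZZ$, which is bounded by compactness. For $x\in X(K)$ we have
\begin{equation}
\label{eq:global}
k(x)=\sum_ve_v(x),\qquad d(x)=\deg x+\sum_va_v(x).
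\end{equation}
When $x_0\neq0$, the second identity is the product formula for $L$. When $x_0=0$, the same argument applies after replacing $\cH$ by $\cH+\operatorname{div}(y_3/y_0)$ and the numerator $|x_0|_u$ by $|x_1|_u$, which does not change $a_v$.

By spreading out, we choose a finite set $S$ of closed points of $B$ such that the following hold over $B\setminus S$:
\begin{itemize}
\item $\Delta$ is a unit, so that the equation of $Q$ defines a smooth quadric bundle, which is the Weil restriction of $\PP^1$ along $p$;
\item the closure of $Z$ in this bundle is finite \'etale, and $\cX$ is its blow-up; and
\item $\cH$ is the pullback of $\{y_0=0\}$.
\end{itemize}
Then $a_v=0$ for $v\notin S$.

\begin{lemm}
\label{lemm:local}
\begin{enumerate}
\item Let $v\notin S$, $x\in Q_v^\circ$ and $n\geq1$. Then $e_v(x)\geq n\deg v$ if and only if $x$ lies in one of the disjoint balls $\mathsf B(z,n)$ with $z\in Z(K_v)$. Consequently
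\[
t^{e_v(x)}=1+\sum_{z\in Z(K_v)}\sum_{n\geq1}\left(t^{n\deg v}-t^{(n-1)\deg v}\right)\mathbf 1_{\mathsf B(z,n)}(x).
\]
\item Let $v\in S$. Then $Q_v^\circ$ has a partition into balls, with $O(1)$ balls of each level, on each of which $a_v$ and $e_v$ are constant. If $\mathsf B(x,n)$ belongs to the partition, then $e_v(x)=n\deg v+O(1)$, and $e_v\geq n'\deg v-O(1)$ on $\mathsf B(x,n')\cap Q_v^\circ$ for all $0\leq n'\leq n$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The ideal of the closure of $Z$ pulls back to the ideal of $\cE$. So $e_v(x)\geq n\deg v$ exactly when $x$ lies on this closure modulo $\varpi_v^n$. The closure is finite \'etale, so its points modulo $\varpi_v^n$ correspond bijectively to $Z(K_v)$. The displayed sum then telescopes.

(2) Let $z\in Z(K_v)$. The group $\mathrm{GL}_2(R_v)$ permutes the balls of each level, so we may change coordinates and assume that $z=(1:0)$. Writing $x_1/x_0$ in an $\cO_v$-basis of $R_v$ gives algebraic coordinates $\eta=(\eta_1,\eta_2)$ on $Q_{K_v}$ centered at $z$. They identify $\mathsf B(z,1)$ with $\varpi_v\cO_v^2$, and the balls of level $n$ inside it with cosets of $\varpi_v^n\cO_v^2$. Put $\ord\eta=\min_i\ord_v\eta_i$.

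For large $c$, the preimage of $\mathsf B(z,c)$ in $X(K_v)$ is the compact set
\[
\{(\eta,l)\in\varpi_v^c\cO_v^2\times\PP^1(K_v)\mid \eta\in l\}.
\]
Near a point with $l=(l_1:l_2)$ and $|l_i|_v=\max\{|l_1|_v,|l_2|_v\}$, the curve $E$ has equation $\eta_i$, and $\ord\eta=\ord_v\eta_i$. Hence $e_v-\deg v\cdot\ord\eta$ extends to a locally constant function on this set. By compactness we can enlarge $c$ so that this function and $a_v$ depend only on $l$ modulo $\varpi_v^c$. We take one $c$ that works for all $z$ and makes the balls $\mathsf B(z,c)$ disjoint.

For each $j\geq c$, cut the shell $\ord\eta=j$ into balls of level $j+c$. There are fewer than $q_v^{2c}$ of them. On each one, $l$ is constant modulo $\varpi_v^c$, so $a_v$ and $e_v$ are constant, with $e_v=j\deg v+O(1)$. The complement of the balls $\mathsf B(z,c)$ is compact and open, and we cut it into finitely many balls on which $a_v$ and $e_v$ are constant.

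It remains to check the last inequality. It follows from $e_v\geq0$ when $n'$ is bounded. So we may assume that $x$ lies in the shell $\ord\eta=n-c$ and that $n'\geq2c$. Then $\ord\eta\geq n'-c\geq c$ on $\mathsf B(x,n')$, and the inequality follows.
\end{proof}

\subsection{Boxes}

We attach to each $v$ a family of balls with polynomial weights. For $v\notin S$, the family consists of $Q(K_v)$ with weight $1$, and of the balls $\mathsf B(z,n)$, for $z\in Z(K_v)$ and $n\geq1$, with weights $t^{n\deg v}-t^{(n-1)\deg v}$. For $v\in S$, it consists of the balls of the partition in Lemma~\ref{lemm:local}(2), with weights $t^{e_v}$.

\begin{defi}
A \emph{box} $\Omega=\prod_v\Omega_v$ is a choice of one ball $\Omega_v$ from each family, such that the level $n_v$ of $\Omega_v$ is $0$ for almost all $v$. Its \emph{modulus} is $\fn(\Omega)=\sum n_vv$, and its \emph{degree} is $\deg\Omega=\deg\fn(\Omega)$. We let $w_\Omega(t)=\sum_kw_{\Omega,k}t^k$ be the product of the weights, and we put
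\[
a(\Omega)=\sum_{v\in S}a_v(\Omega_v),\qquad\nu(\Omega)=\prod_v\nu_v(\Omega_v).
\]
\end{defi}

A box is a residue class $\theta\in\PP^1(\cO_D)$, where $D=p^*\fn(\Omega)$ has degree $2\deg\Omega$. So $N(\Omega,d)$ and $\lambda(\Omega)$ are defined, and $\nu(\Omega)=1/\#\PP^1(\cO_D)\leq q^{-2\deg\Omega}$. We also have $a(\Omega)=O(1)$. A point $x\in X(K)$ lies in finitely many boxes. By \eqref{eq:global} and Lemma~\ref{lemm:local},
\begin{equation}
\label{eq:expand}
t^{k(x)}=\sum_{\Omega\ni x}w_\Omega(t),\qquad\text{and}\qquad d(x)=\deg x+a(\Omega)\ \text{ whenever }x\in\Omega.
\end{equation}

\begin{lemm}
\label{lemm:boxes}
\begin{enumerate}
\item There are $O(q^n)$ boxes of degree $n$, and each of them satisfies $\sum_k|w_{\Omega,k}|\ll q^{\delta n}$.
\item For an effective divisor $\mathfrak m$ on $B$, there are $O(q^{\delta\deg\mathfrak m})$ boxes with $\fn(\Omega)\leq\mathfrak m$.
\item Every $x\in X(K)$ lies in a box of degree $k(x)+O(1)$.
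\item There is a fixed effective divisor $\mathfrak s$ on $B$ with the following property. If $0\leq\fn'\leq\fn(\Omega)$, and $x\in X(K)$ is congruent to $\Omega$ modulo $p^*\fn'$, then $\fn'\leq x^*\cE+\mathfrak s$.
\end{enumerate}
\end{lemm}

\begin{proof}
A point $z\in Z(K_v)$ with $v\notin S$ is a point of $\cZ$ above $v$ of the same degree as $v$. So the part of a box outside $S$ is determined by an effective divisor on $\cZ$ of the same degree. There are $O((i+1)^{\#S})$ choices of degree $i$ for the part in $S$. Hence the number of boxes of degree $n$ is $\ll\sum_i(i+1)^{\#S}q^{n-i}\ll q^n$.

We have $\sum_k|w_{\Omega,k}|\leq2^{\omega(\fn(\Omega))}$, and there are $O(4^{\omega(\fn)})$ boxes of modulus $\fn$. So \eqref{eq:divisor} gives (2) and the rest of (1). For (3), choose at each $v$ the smallest ball of the family containing $x$, and apply Lemma~\ref{lemm:local}. Assertion (4) restates the lower bounds for $e_v$ in that lemma, with $\mathfrak s$ supported on $S$.
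\end{proof}

\section{Counting sections}

\subsection{The upper bound}

\begin{prop}
\label{prop:upper}
For all integers $h$ and $k$, there are $O(q^h)$ points $x\in X(K)$ with $h(x)=h$ and $k(x)=k$. Consequently, for every real $T$,
\begin{equation}
\label{eq:upper}
\#\{x\in X(K)\mid h(x)\leq T\}\ll(1+|T|)q^T.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:relations}, prescribing $(h,k)$ is the same as prescribing $(h,k')$. After exchanging $\phi$ and $\phi'$ if necessary, we may assume that $k\leq k'$, so that $k\leq h+O(1)$.

The points in question satisfy $2\deg x=h+k+O(1)$. By Lemma~\ref{lemm:boxes}(1) and (3), they lie in $O(q^k)$ boxes of degree $k+O(1)$. By Proposition~\ref{prop:residue}(1), each box contains $O(1+q^{h-k})$ of them. The total is $O(q^k+q^h)=O(q^h)$. Summing over the values of $k$ and $h$ allowed by \eqref{eq:kbound} gives \eqref{eq:upper}.
\end{proof}

\subsection{First minima on average}

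The next proposition is the key estimate of the paper.

\begin{prop}
\label{prop:minima}
For all $n\geq0$ we have
\[
\sum_{\deg\Omega=n}q^{-\lambda(\Omega)}\ll q^{\delta n}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:range}, it suffices to show that
\begin{equation}
\label{eq:rare}
\#\{\Omega\mid\deg\Omega=n,\ \lambda(\Omega)=m\}\ll q^{2m-n+\delta n}\qquad(0\leq m\leq n+g_C).
\end{equation}
Let $\Omega$ be such a box, with modulus $\fn$ and residue class $\theta$. There is a line bundle $A$ of degree $m$ on $C$ with sections $s_0,s_1$, not both zero, such that $\theta_1s_0\equiv\theta_0s_1$ modulo $p^*\fn$. Let $G$ be their divisor of common zeros, and put $j=\deg G\leq m$. The point $x=(s_0:s_1)\in \PP^1(L)=X(K)$ has $\deg x=m-j$.

Dividing the congruence by local equations of $G$, we see that $x$ is congruent to $\theta$ modulo $(p^*\fn-G)_+$. Since $G\leq p^*p_*G$, this also holds modulo $p^*(\fn-p_*G)_+$. Lemma~\ref{lemm:boxes}(4) now gives
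\begin{equation}
\label{eq:divides}
\fn\leq x^*\cE+p_*G+\mathfrak s.
\end{equation}
Taking degrees, we get $k(x)\geq n-j-O(1)$. Therefore
\[
h(x)=2\deg x-k(x)+O(1)\leq2m-n-j+O(1).
\]

For fixed $j$, there are $O((n+1)q^{2m-n-j})$ possible points $x$ by \eqref{eq:upper}, and there are $O(q^j)$ possible divisors $G$. By \eqref{eq:kbound}, the right side of \eqref{eq:divides} has degree $O(n+1)$. So, by Lemma~\ref{lemm:boxes}(2), each pair $(x,G)$ arises from $O(q^{\delta n})$ boxes. Summing over $0\leq j\leq m$ gives the bound $O((n+1)^2q^{2m-n+\delta n})$. This proves \eqref{eq:rare}, as $\delta$ is arbitrary.
\end{proof}

\subsection{The virtual height zeta function}
\label{subsec:zeta}

\subsubsection*{Peyre's constants}
For a closed cone $\mathsf C\subset\Nef_1(X)$, the alpha constant is
\[
\alpha(X,\mathsf C)=2\operatorname{vol}\{\beta\in\mathsf C\mid h(\beta)\leq1\},
\]
where the lattice $N_1(X)\cap N_1(\cX)_\ZZ$ has covolume $1$.

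The geometric Picard group of $X$ is the permutation module on the two rulings of $Q$ and the four curves $E_i$. So its $L$-function is $\zeta_C\zeta_{\cZ}$, and the Tamagawa number of \cite{Peyre} is
\begin{equation}
\label{eq:tau}
\tau=q^{2(1-g_B)}\rho_C\rho_{\cZ}\prod_v\Bigg(\frac{\#\cX_v^{\mathrm{sm}}(\mathbb F_{q_v})}{q_v^2}\prod_{u|v}(1-q_u^{-1})\prod_{z|v}(1-q_z^{-1})\Bigg).
\end{equation}
Here $u$ and $z$ run over the points of $C$ and $\cZ$ above $v$, and $\cX_v^{\mathrm{sm}}$ is the smooth locus of the fiber. Changing finitely many Euler factors of the $L$-function, together with the matching convergence factors, does not change $\tau$. Thus $\tau$ is the constant of \cite[Section 7.3]{Tan}.\footnote{The denominators $q_v^2$ are omitted from the displayed definition there. They are needed for convergence and appear in the computation that follows it.} It is the same for $\phi$ and $\phi'$, since the $L$-function depends only on $X$.

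\subsubsection*{The generating series}
The main terms of the boxes are collected in
\[
\Phi(t)=\sum_{k\geq0}\varphi_kt^k=\sum_\Omega q^{-2a(\Omega)}\nu(\Omega)w_\Omega(t).
\]
By Lemma~\ref{lemm:boxes}(1), the sum $\sum_{\Omega,k}\nu(\Omega)|w_{\Omega,k}|$ converges. So $\Phi(t)$ is defined for $|t|\leq1$.

\begin{prop}
\label{prop:constant}
We have $\tau>0$ and $c_C\varphi_k=\tau q^{b-k}+O(q^{-4k/3})$.
\end{prop}

\begin{proof}
By the definition of boxes and Lemma~\ref{lemm:local}, we have $\Phi=\prod_v\Phi_v$, where
\[
\Phi_v(t)=\int_{Q_v^\circ}q^{-2a_v}t^{e_v}\,\mathrm d\nu_v .
\]
The same lemma and \eqref{eq:ball} show that each integral converges absolutely and is holomorphic for $|t|<q^2$. They also show that, for $v\notin S$ and $|t|\leq q^{4/3}$,
\[
\Phi_v(t)=1+\#Z(K_v)\,(t/q^2)^{\deg v}+O(q_v^{-4/3}).
\]
The Euler factor of $\zeta_{\cZ}(t/q^2)$ above $v$ has an expansion of the same form. Hence the product
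\[
\Psi(t)=\prod_v\Bigg(\Phi_v(t)\prod_{z|v}\left(1-(t/q^2)^{\deg z}\right)\Bigg)
\]
converges absolutely and uniformly on $|t|\leq q^{4/3}$. All its factors are positive at $t=q$, so $\Psi(q)>0$. Since $\Phi(t)=\zeta_{\cZ}(t/q^2)\Psi(t)$, the function $\Phi(t)-\rho_{\cZ}\Psi(q)/(1-t/q)$ extends to a bounded holomorphic function on $|t|<q^{4/3}$. By Cauchy's estimate,
\[
\varphi_k=\rho_{\cZ}\Psi(q)q^{-k}+O(q^{-4k/3}).
\]
It remains to prove that $\tau=q^{-b}c_C\rho_{\cZ}\Psi(q)$.

Local generators of $\cO(K_{\cX/B})$ define a measure on $X(K_v)=\cX(\cO_v)$. As $\cX$ is regular, every $\cO_v$-point reduces to a smooth point of $\cX_v$. The points with a given smooth reduction form a disc of measure $q_v^{-2}$. By \eqref{eq:xi}, the measure equals $q^{-2(\cH.x)_v+e_v(x)-b_v}\,\mathrm dy_1\mathrm dy_2$, where $b_v$ is the degree of the part of $\mathfrak b$ at $v$.

Use the coordinate $x=x_1/x_0=y_1+y_2\sqrt\Delta\in\prod_{u|v}L_u$. Let $\mathrm dx_u$ be the Haar measure giving $\cO_u$ mass $1$, and let $\kappa_v$ be the volume of $R_v$ for $\mathrm dy_1\mathrm dy_2$. By the definition of $a_v$, our measure is
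\[
\kappa_vq^{-b_v}q^{-2a_v+e_v}\prod_{u|v}\frac{\mathrm dx_u}{\max\{1,|x|_u\}^{2}}=\kappa_vq^{-b_v}q^{-2a_v+e_v}\prod_{u|v}(1+q_u^{-1})\,\mathrm d\nu_v.
\]
Integrating, we find
\[
\frac{\#\cX_v^{\mathrm{sm}}(\mathbb F_{q_v})}{q_v^2}=\kappa_vq^{-b_v}\Phi_v(q)\prod_{u|v}(1+q_u^{-1}).
\]
The $R_v$ are the completed stalks of $p_*\cO_C$, so $\prod_v\kappa_v=q^{\deg p_*\cO_C}$. By Riemann--Roch, $\deg p_*\cO_C=(1-g_C)-2(1-g_B)$. Substituting in \eqref{eq:tau} gives
\[
\tau=q^{-b}\,\frac{\rho_Cq^{1-g_C}}{\zeta_C(q^{-2})}\,\rho_{\cZ}\Psi(q)=q^{-b}c_C\rho_{\cZ}\Psi(q).\qedhere
\]
\end{proof}

\subsection{The asymptotic formula}

Let $M(d,k)$ be the number of $x\in X(K)$ with $d(x)=d$ and $k(x)=k$.

\begin{prop}
\label{prop:asymptotic}
For all sufficiently large $d$ and all $k\geq0$,
\[
M(d,k)=\tau q^{2d-k+b}+O\left(q^{2d-4k/3}+q^{(1+\delta)d}\right).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:boxes}(4) and \eqref{eq:kbound}, a box containing a point with $d(x)=d$ has degree at most $\frac43d+O(1)\leq2d$. So \eqref{eq:expand} gives
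\[
M(d,k)=\sum_{\deg\Omega\leq2d}w_{\Omega,k}\,N(\Omega,d-a(\Omega)).
\]
We insert Proposition~\ref{prop:residue}(2). By Lemma~\ref{lemm:boxes}(1), \eqref{eq:divisor} and Proposition~\ref{prop:minima}, the error terms contribute
\[
\ll q^{(1+\delta/2)d}\sum_{\deg\Omega\leq2d}q^{-\lambda(\Omega)}\ll q^{(1+\delta)d}.
\]
The main terms contribute
\[
c_Cq^{2d}\sum_{\deg\Omega\leq2d}w_{\Omega,k}\,q^{-2a(\Omega)}\nu(\Omega)=c_Cq^{2d}\varphi_k+O\Big(q^{2d}\sum_{n>2d}q^{-(1-\delta)n}\Big).
\]
The last error is $O(q^{2\delta d})$, and Proposition~\ref{prop:constant} completes the proof.
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem~\ref{theo:classes}]
Write $h,d,k,k'$ for the values at $\alpha$. A class with $F.\alpha=1$ is determined by $d$ and $k$, so $\#\Sec(\cX/B,\alpha)(\Fq)=M(d,k)$. The upper bound is Proposition~\ref{prop:upper}.

For the asymptotic formula, we may assume by symmetry that $k\leq k'$. Only finitely many classes with $k,k'\geq0$ have $d$ below a given bound, so we may also assume that $d$ is large. By \eqref{eq:relations}, we have $h=2d-k+b$ and $h-d=(k'-k)/4+O(1)$. In particular $d\leq h+O(1)$. The formula follows on dividing Proposition~\ref{prop:asymptotic} by $q^h$.
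\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We have $\tau>0$ by Proposition~\ref{prop:constant}. Next we determine the lattice of curve classes. The map $\alpha\mapsto(F.\alpha,d(\alpha),k(\alpha))$ embeds $N_1(\cX)_\ZZ$ in $\ZZ^3$. For large $k$, Proposition~\ref{prop:asymptotic} provides sections with images $(1,2k,k)$, $(1,2k+1,k)$ and $(1,2k,k+1)$. So the embedding is an isomorphism. On $N_1(X)$ we have $h=2d-k$, hence $(h,d)$ identifies $N_1(X)\cap N_1(\cX)_\ZZ$ with $\ZZ^2$. In particular $r(\pi)=1$.

Let $\beta_t\in N_1(X)$ be the class with $h=1$ and $d=t+\frac12$. Then $k(\beta_t)=2t$ and $k'(\beta_t)=2-2t$. By Lemma~\ref{lemm:second}, $\Nef_1(X)$ is the cone over $\{\beta_t\mid0\leq t\leq1\}$. For a closed subcone $\mathsf C$, the constant $\alpha(X,\mathsf C)$ is the length of $\{t\mid\beta_t\in\mathsf C\}$. Thus $\alpha(X,\Nef_1(X))=1$, and $\alpha(X,\Nef_1(X)_\epsilon)$ is the length $|I|$ of
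\[
I=\{t\in[0,1]\mid\ell(\beta_t)\geq\epsilon\}.
\]

We also need a criterion for nefness. An effective divisor on $\cX$ restricts to an effective divisor on $X$, so $\Nef_1(X)\subset\Nef_1(\cX)$. Let $\alpha_0$ be a multiple of the square of an ample class, scaled so that $F.\alpha_0=1$. If $F.\alpha=1$, $k(\alpha)\geq k(\alpha_0)$ and $k'(\alpha)\geq k'(\alpha_0)$, then $\alpha\in\alpha_0+\Nef_1(X)$, so $\alpha$ is nef. In particular the sections found above are nef, and $m(\pi)$ is finite.

We now prove (1). By assumption $|I|>0$, and the set
\[
\Sigma=\{0,\tfrac12,1\}\cup\{t\in[0,1]\mid\ell(\beta_t)=\epsilon\}
\]
is finite. Let $P(j)$ be the number of sections of height $j$ whose class $\alpha$ is nef and satisfies $\ell(\alpha)\geq\epsilon j$. For large $j$, consider the integral classes with $F.\alpha=1$, $h(\alpha)=j$ and $k(\alpha),k'(\alpha)\geq0$. They include the classes of all sections of height $j$. Put $t(\alpha)=k(\alpha)/(2j)$. By \eqref{eq:relations}, these numbers form an arithmetic progression of step $1/j$, whose ends are within $O(1/j)$ of $0$ and $1$. Moreover $\alpha/j=\beta_{t(\alpha)}+O(1/j)$.

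Fix a small $\gamma>0$. There are $O(\gamma j+1)$ classes for which $t(\alpha)$ is within $\gamma$ of $\Sigma$. By the upper bound in Theorem~\ref{theo:classes}, they contain $O((\gamma j+1)q^j)$ sections. Here the constants depend on $\#\Sigma$ but not on $\gamma$. Once $j$ is large in terms of $\gamma$, each of the other classes has the following properties:
\begin{itemize}
\item it is nef, by the criterion above;
\item it satisfies $\ell(\alpha)\geq\epsilon j$ if and only if $t(\alpha)\in I$, by the homogeneity and continuity of $\ell$; and
\item it contains $(\tau+o(1))q^j$ sections, uniformly in $\alpha$, by Theorem~\ref{theo:classes} with $\delta=\gamma/2$.
\end{itemize}
For the last point, note that $\min\{k,k'\}\geq2\gamma j-O(1)$ and $|k-k'|\geq4\gamma j-O(1)$. It follows that $P(j)=(|I|\tau+O(\gamma)+o(1))jq^j$. Since $\gamma$ is arbitrary,
\[
P(j)\sim|I|\,\tau\, jq^j .
\]
Heights are bounded below, each height occurs finitely often, and $\sum_{1\leq j\leq J}jq^j\sim(1-q^{-1})^{-1}Jq^J$. Summing over $j\leq m(\pi)+T$ therefore proves (1).

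The same argument, with $I=[0,1]$, $\Sigma=\{0,\frac12,1\}$ and no condition on the class, shows that the number of all sections of height $j$ is asymptotic to $\tau jq^j$. Summing over $j\leq T$ proves (2).
\end{proof}

\end{document}
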